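\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\title{The $3$-torsion group schemes of Jacobians of Ree curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dR}{H^1_{\mathrm{dR}}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\ca}{\mathrm{ca}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\an}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
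\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
For $m\geq 1$, let $R_m$ be the Ree curve over $\F_{3^{2m+1}}$. Its Jacobian is supersingular, and the $3$-torsion group scheme of the Jacobian has been computed for $m=1$. We determine this group scheme for every $m$, by giving explicit formulas for Frobenius and Verschiebung on $\dR(R_m)$ in terms of closed walks on five vertices. The proof expresses the de Rham cohomology as the trace of a functor acting on vector bundles on a quadric.
\end{abstract}

\section{Introduction}

Fix $m\geq1$ and write $n=2m+1$, $q=3^n$ and $q_0=3^m$. The \emph{Ree curve} $R_m$ is the smooth projective curve with affine equations
\[
y^q-y=x^{q_0}(x^q-x),\qquad z^q-z=x^{2q_0}(x^q-x).
\]
It has genus $g=\frac32q_0(q-1)(q+q_0+1)$ and $q^3+1$ points over $\F_q$, and its automorphism group is the Ree group $\Gamma={}^2G_2(q)$ \cite{Ped}. It is the Deligne--Lusztig curve of $\Gamma$, and its $L$-polynomial is a product of powers of $1+qt^2$ and $1+3q_0t+qt^2$ \cite{HP}. In particular $R_m$ is supersingular.

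This describes $\Jac(R_m)$ up to isogeny, but it does not determine the group scheme $\Jac(R_m)[3]$. The same problem arises for the other two families of Deligne--Lusztig curves. Pries and Weir solved it for the Hermitian curves \cite{PW}. Friedlander, Garton, Malmskog, Pries and Weir found the $a$-number of the Suzuki curves and asked for the whole group scheme \cite{FGMPW}; see \cite{MPW} for further results. For the Ree curves, Dummigan and Farwa studied exact differentials on a quotient \cite{DF}, and Duursma and Skabelund computed the group scheme when $m=1$, where the genus is already $3627$ (see \cite{Ska} and \cite[Section 1]{MPW}). We know of no other case in the literature.

In Section~\ref{Smain} we determine $\Jac(R_m)[3]$ for all $m$. Theorem~\ref{main} states that its Dieudonn\'e module is
\[
\dR(R_m)\simeq\bigoplus_{\ba}W_\ba\otimes k^{d(\ba)},\qquad k=\overline{\F}_3 .
\]
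Here $\ba\in\{0,1,2\}^n$ indexes a simple $k\Gamma$-module of dimension $d(\ba)$, and $W_\ba$ has a basis of closed walks on $\{1,\dots,5\}$. The operators $F$ and $V$ are given by one rule, independent of $m$, which shifts a walk and appends an entry. The rule is stated in Section~\ref{Swalks}. As consequences, we find the composition factors of $\dR(R_m)$ under $\Gamma$, list the indecomposable summands in several families of blocks, and show that the Cartier operator is nilpotent of order exactly $4m+2$. For a general block the theorem gives the matrices of $F$ and $V$; we do not have a closed formula for its indecomposable summands.

The proof does not use a basis of differentials. In Section~\ref{Strace} we write $\dR(R_m)$ as the trace of a composite of direct images under the special isogeny of $G_2$. Only ten irreducible homogeneous bundles occur in this composite. In Section~\ref{Slocal} we compute the Hodge and conjugate filtrations on them. Several ingredients come from earlier work. Frobenius direct images on quadrics were studied in \cite{Lan,Ach}, their relation to Verma modules of Frobenius kernels is used in \cite{Kan}, and the kernel of the special isogeny was applied to the Ree groups in \cite{Sin}. Decompositions of the diagonal are used to reduce representations modulo $p$ in \cite{BFKM}.

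\section{The mod $3$ Dieudonn\'e module}

\subsection{Group schemes and words}

Let $X$ be a smooth projective connected curve over $k$ which is defined over $\F_3$. The Dieudonn\'e module of $\Jac(X)[3]$ is $H=\dR(X)$ \cite{Oda}. It lies in the \emph{Hodge sequence} and the \emph{conjugate sequence}
\begin{equation}\label{two}
0\to H^0(\Omega^1)\to H\to H^1(\cO)\to0,\qquad 0\to H^1(\cO)\to H\to H^0(\Omega^1)\to0 .
\end{equation}
The second comes from the Cartier isomorphism $C$, which we make $k$-linear by using the $\F_3$-structure. The operator $F$ is the Hodge projection followed by the conjugate inclusion. The operator $V$ is the conjugate projection followed by the Hodge inclusion. Both are extended semilinearly from $\F_3$.

We use the classification of Kraft and Oort \cite{Oort}: a module $D$ with $\ker F=\operatorname{im}V$ and $\ker V=\operatorname{im}F$ is determined by the numbers $\dim w(D)$, where $w$ runs over all composites of $F$ and $V^{-1}$. For a Jacobian, these numbers are equivalent to the Ekedahl--Oort type. If $D$ is defined over $\F_3$, it makes no difference to $w(D)$ whether the operators are extended linearly or semilinearly.

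A cyclic word $c=c_1\cdots c_r$ in two letters $\mathsf f,\mathsf v$ defines a module $D(c)$ with basis $e_1,\dots,e_r$. One sets $Fe_i=e_{i-1}$ if $c_i=\mathsf f$ and $Ve_{i-1}=e_i$ if $c_i=\mathsf v$; all other values are zero. For example, $D(\mathsf f^t\mathsf v^t)$ is the cyclic module with relation $F^t=V^t$. By Lang's theorem, replacing the $e_i$ by vector spaces and the arrows by isomorphisms gives a power of $D(c)$.

\subsection{A module built from walks}\label{Swalks}

A \emph{pattern} is a sequence $\ba=(a_0,\dots,a_{n-1})\in\{0,1,2\}^n$ in which, cyclically, every $2$ is preceded by a $0$. A position $i$ is a \emph{pause} if it lies in a pair $02$, a \emph{step} if $a_i=1$, and a \emph{twist} if it holds one of the other zeros. Put $d(\ba)=7^{\#\{i:\,a_i=1\}}\,27^{\#\{i:\,a_i=2\}}$.

A \emph{walk} with pattern $\ba$ is a sequence $\gamma=(y_0,\dots,y_n)$ in $\{1,\dots,5\}$ with $y_0=y_n\pm1$ and
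\[
y_{i+1}=y_i\ \text{ at a pause},\qquad y_{i+1}=y_i\pm1\ \text{ at a step},\qquad y_{i+1}=6-y_i\pm1\ \text{ at a twist}.
\]
We call $y_n\to y_0$ the \emph{marked edge}. The walk is \emph{rising} if $y_0=y_n+1$ and \emph{falling} otherwise. Its \emph{parity} is that of $y_n$ if $a_0\ne2$, and that of $y_n+1$ if $a_0=2$.

We define a linear operator $M$ on the span of all walks. Write $(x,y,z)=(y_n,y_0,y_1)$, and let $\gamma[t]=(y_1,\dots,y_n,t)$, with pattern $(a_1,\dots,a_{n-1},a_0)$. First define $M_0\gamma$ by the following table.
\[
\begin{array}{|l|l|l|}
\hline
\text{position }0&\gamma\text{ even}&\gamma\text{ odd}\\
\hline\hline
\text{pause}&\gamma[x]&\gamma[x]\\
\hline
\text{twist}&-\gamma[3]\ \text{ if }(x,y,z)=(4,3,4)&\gamma[6-y]\\
&\gamma[6-y]\ \text{ otherwise}&\\
\hline
\text{step}&-\gamma[3]\ \text{ if }(x,y,z)=(4,3,2)&\gamma[4]-\gamma[2]\ \text{ if }(x,y,z)=(3,4,3)\\
&\gamma[x+z-y]\ \text{ otherwise}&\gamma[y]\ \text{ otherwise}\\
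\hline
\end{array}
\]
If position $n-1$ is a twist, $x=2$, and $\gamma^+=(y_0+2,y_1,\dots,y_{n-1},4)$ is a walk, put
\[
M\gamma=M_0\gamma-M_0\gamma^+ .
\]
In all other cases put $M\gamma=M_0\gamma$. The operator $M$ reverses parity. It is invertible, being a product of a signed permutation and unipotent maps.

Let $W_\ba$ be the $k$-span of the even walks with pattern $\ba$. Let $\pr_+$ and $\pr_-$ be the projections onto the spans of the rising and the falling walks. We make $\bigoplus_\ba W_\ba$ a Dieudonn\'e module by setting, on the basis of walks,
\begin{equation}\label{FV}
F=M^{-2}\circ\pr_-,\qquad V=\pr_+\circ M^2 .
\end{equation}
The sum of the $W_\ba$ over the rotations of one pattern is a direct summand, called a \emph{block}.

\section{De Rham cohomology of the Ree curves}\label{Strace}

\subsection{Geometry of the Ree curves}

Let $G$ be the simple group of type $G_2$ over $k$, split over $\F_3$. In terms of fundamental weights, the simple roots are $\alpha_1=(2,-1)$ and $\alpha_2=(-3,2)$. The special isogeny $\theta:G\to G$ acts on weights by $\theta^*(a,b)=(3b,a)$. Its square is the Frobenius endomorphism, and $\Gamma$ is the group of fixed points of $\theta^n$.

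Let $Z$ be the flag variety, with line bundles $\cO(a,b)$. It has two structures of $\mathbb P^1$-bundle, $f:Z\to Y$ and $f':Z\to Y'$, where $Y$ is the smooth quadric of dimension $5$. We have
\[
f^*\cO(1)=\cO(1,0),\quad f'^*\cO(1)=\cO(0,1),\quad \Omega_f=\cO(3,-2),\quad\Omega_{f'}=\cO(-2,1),
\]
and $\omega_Y=\cO(-5)$, $\omega_{Y'}=\cO(-3)$. The isogeny induces finite flat maps $Z\to Z$, $Y\to Y'$ and $Y'\to Y$, all denoted $\theta$. The square $f'\theta=\theta f$ is cartesian, since $\theta$ has degree $1$ on the fibers of $f$. It follows that the map $Z\to Z\times_YY'$ given by the square $f\theta=\theta f'$ is the relative Frobenius of $f'$.

Put $\rho=\theta^nf':Z\to Y$. The Deligne--Lusztig curve is
\[
X=\{z\in Z\mid f(z)=\rho(z)\},
\]
and $X\simeq R_m$ by \cite{HP}. As $f$ is smooth and $d\rho=0$, the map $(f,\rho)$ is transverse to the diagonal of $Y\times Y$, and $\Omega^1_X=\Omega_f|_X$.

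For $d=0,1$ consider the following functors between derived categories:
\begin{gather*}
T^d=Rf'_*(\Omega_f^d\otimes f^*-)[1-d],\qquad S^d=Rf_*(\Omega_{f'}^d\otimes f'^*-)[1-d],\\
N=Rf'_*\theta_*(\Omega_{f'}^\bullet\otimes f'^*-)[1].
\end{gather*}
The relative de Rham differential in $N$ is linear after applying $\theta_*$. By duality, $T^0$ is left adjoint to $S^1$, with unit $\eta$, and $S^0$ is left adjoint to $T^1$, with counit $\epsilon$. Base change gives isomorphisms $b^d:\theta_*T^d\to S^d\theta_*$. The Hodge filtration and the relative Cartier isomorphism give exact triangles
\begin{equation}\label{tri}
\theta_*S^1\to N\to\theta_*S^0\quad\text{(Hodge)},\qquad T^0\theta_*\to N\to T^1\theta_*\quad\text{(conjugate)}.
\end{equation}
Let $\fr:T^0\theta_*\to\theta_*S^0$ and $\ca:\theta_*S^1\to T^1\theta_*$ be the composites through $N$.

\begin{lemma}\label{mates}
The maps $b^1$ and $(b^0)^{-1}$ are adjoint, respectively, to
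\[
T^0\theta_*T^1\xrightarrow{\fr}\theta_*S^0T^1\xrightarrow{\epsilon}\theta_*\qquad\text{and}\qquad
\theta_*\xrightarrow{\eta}\theta_*S^1T^0\xrightarrow{\ca}T^1\theta_*T^0 .
\]
\end{lemma}

\begin{proof}
In other words, they are the mates of $\fr$ and $\ca$. Taking mates is compatible with composition. Omitting shifts, $\fr$ is the composite $f'_*f^*\theta_*\to f'_*\theta_*f'^*=\theta_*f_*f'^*$. The mate of the first arrow is the equality $\theta_*f'_*=f_*\theta_*$, and the mate of the second is the base change $\theta_*f^!\simeq f'^!\theta_*$. These compose to $b^1$.

Likewise $\ca$ is $\theta_*f_*f'^!=f'_*\theta_*f'^!\to f'_*f^!\theta_*$. The arrow is the relative Cartier operator, which is the trace map of the relative Frobenius, so its mate is the equality $f_*\theta_*=\theta_*f'_*$. The mate of the first equality is $f'^*\theta_*\simeq\theta_*f^*$. These compose to $(b^0)^{-1}$.
\end{proof}

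Other sign conventions could replace $b^d$ by $-b^d$ throughout. This would only replace $F$ or $V$ by its negative, which has no effect on the subspaces $w(D)$.

\subsection{Ten homogeneous bundles}

Let $K=\ker\theta$. Its simple modules are the $G$-modules $L_a$ of highest weight $(a,0)$ for $a=0,1,2$, of dimensions $1,7,27$. We have $L_1\simeq\operatorname{Lie}K$, and $L_2$ is a baby Verma module which is projective over $K$ \cite{Sin}. A superscript $\theta^i$ denotes a twist by $\theta^i$.

\begin{lemma}
The projective cover of $L_a$ over $K$ extends to a $G$-module $Q_a$ with a $G$-map onto $L_a$.
\end{lemma}

\begin{proof}
Take $Q_2=L_2$. The modules $L_2\otimes L_1$ and $\operatorname{Sym}^2L_2$ are $K$-projective. Let $Q_1$ and $Q_0$ be the complements of their $L_2$-isotypic parts. The dimension of $\Hom_K(L_2\otimes L_b,L_c)$ is the multiplicity of $L_2$ in $L_b\otimes L_c$. This is $0$ for $(b,c)=(1,0)$. It is $1$ for $(1,1)$, by highest weight and dimension. So $Q_1$ has head $L_1$.

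The multiplicity is $1$ for $(2,0)$. It is also $1$ for $(2,1)$: the module $L_2\otimes L_1$ is filtered by the baby Verma modules of weights $(2,0)+\nu$, with $\nu$ a weight of $L_1$, and only $\nu=0$ has first coordinate divisible by $3$. The quotient $L_0$ of $L_2\otimes L_2$ comes from the invariant symmetric form. The quotient $L_1$ factors through $\Lambda^2L_2$, since $\operatorname{Lie}K$ acts by skew operators. So $Q_0$ has head $L_0$.
\end{proof}

For a $G$-equivariant bundle $E$, put $\theta_aE=\Hom_K(Q_a,\theta_*E)$, and define $N_a$ from $N$ in the same way. These are equivariant for $G/K\simeq G$. The functors $\theta_a$ are exact, and (\ref{tri}) and Lemma~\ref{mates} hold for them. As an ordinary bundle, $\theta_*E\simeq\bigoplus_a(\theta_aE)^{\dim L_a}$.

Consider the following irreducible equivariant bundles on $Y$ and on $Y'$:
\[
\begin{array}{lllll}
B_1=\cO(-1),&B_2=\cO(-2),&B_3=f_*\cO(-4,1),&B_4=\cO(-3),&B_5=\cO(-4),\\
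A_1=\cO(-1),&A_2=f'_*\cO(2,-2),&A_3=f'_*\cO(1,-2),&A_4=f'_*\cO(2,-3),&A_5=\cO(-2).
\end{array}
\]
A term with index $0$ or $6$ is zero. The bundle $B_3$ has weights $(-4,1),(-1,-1)$, and $A_3$ has weights $(1,-2),(-1,-1)$. Cohomology on the fibers $\mathbb P^1$ gives
\[
T^0B_x\simeq A_{x-1},\quad T^1B_x\simeq A_{x+1}\quad(\text{all }x),\qquad S^0A_x\simeq B_{x-1},\quad S^1A_x\simeq B_{x+1}\quad(x\text{ odd}).
\]

\begin{lemma}\label{table}
The composition factors of $\theta_aE$ are as follows, each with multiplicity one.
\[
\begin{array}{|c||c|c|c|c|c||c|c|c|c|c|}
\hline
E&B_1&B_2&B_3&B_4&B_5&A_1&A_2&A_3&A_4&A_5\\
\hline\hline
\theta_0&&A_2,A_3,A_5&&A_1,A_3,A_4&&B_1,B_4&&B_2,B_3,B_4&&B_2,B_5\\
\hline
\theta_1&&A_1,A_3&&A_3,A_5&&B_2&&B_2,B_4&&B_4\\
\hline
\theta_2&A_1&&A_3&&A_5&&B_2&&B_4&\\
\hline
\end{array}
\]
\end{lemma}

\begin{proof}
The fiber of $\theta_*E$ at the base point is an induced module. Its composition factors have the form $L_a\otimes E'^{\,\theta}$ and are determined by its character, as in \cite[II.9]{Jan}. Put $u=e^{-\alpha_1}$, $v=e^{-\alpha_1-\alpha_2}$, $w=uv^2$ and $[t]=1+t+t^2$. Then $\theta^*u=v/u$ and $\theta^*v=u^2v$. The characters of the $B_x$ and of the $A_x$ are
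\[
uv,\ (uv)^2,\ (uv)^2(u+v),\ (uv)^3,\ (uv)^4\qquad\text{and}\qquad w,\ v^2[u],\ w(v+uv),\ wv^2[u],\ w^2 .
\]
Those of $L_1$ and $L_2$ are $\chi_1=1+u+v+uv+u^{-1}+v^{-1}+(uv)^{-1}$ and $\chi_2=(uv)^{-2}[u][v][uv]$. The functor $\theta_*$ multiplies characters by $[u][v][uv]$ on $Y$ and by $[v][uv]$ on $Y'$. This gives the columns $B_1,B_3,B_5,A_2,A_4$ at once. The others follow from
\begin{align*}
[v][uv]&=1+\chi_1w+w^2&&(A_1,A_5),\\
(v+uv)[v][uv]&=w\big((\chi_1+1)(1+w)+v/u+u^2v\big)&&(A_3),\\
\chi_2&=\chi_1\big(u+v+(uv)^{-1}\big)+\big(u^{-2}+(uv)^{-1}+v^{-2}\big)+(u+v)+(uv)^2&&(B_2),
\end{align*}
and from the last identity with $u,v$ inverted $(B_4)$.
\end{proof}

Let $\Sigma$ be the spinor bundle on $Y$, twisted to have slope $-5/2$. It has rank $4$ and a symplectic form with values in $\omega_Y$, coming from $\mathrm{Spin}_5=\mathrm{Sp}_4$. Its weights are $(-2,0),(-4,1),(-1,-1),(-3,0)$. Hence it has a subbundle $i:B_4\to\Sigma$, a quotient $\pi:\Sigma\to B_2$, and middle factor $B_3$. We need two facts about quadrics \cite{Kap,Lan,Ach}. First,
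\begin{equation}\label{coll}
B_5,\ B_4,\ \Sigma,\ B_2,\ B_1,\ \cO
\end{equation}
is a full strong exceptional collection on $Y$. Second, a bundle $E$ with $H^j(E(t))=0$ for $0<j<5$ and all $t$ is a sum of line bundles and twists of $\Sigma$.

Let $\cB$ be the category of finite direct sums of the first five bundles in (\ref{coll}). Let $\cB^G$ have the same objects and only the equivariant maps. Let $\cA$ be the category of equivariant bundles on $Y'$ with all composition factors among the $A_x$. Fibers of these bundles are semisimple under the Levi subgroup, since their $\mathrm{SL}_2$-weights are at most $2$. So there are exact functors $[\,-\,]_x$ giving the multiplicity space of $A_x$, or of $B_x$.

\begin{lemma}\label{structure}
\begin{enumerate}
\item Every $A\in\cA$ is canonically the sum of $[A]_1\otimes A_1$, $[A]_5\otimes A_5$, and a \emph{middle part}. The middle part has a functorial filtration with quotients $[A]_x\otimes A_x$ for $x=4,3,2$.
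\item We have $\theta_0A_3\simeq\Sigma$. Every other $\theta_aA_x$ is the direct sum of its composition factors.
\item For $A\in\cA$, naturally $\theta_aA=\bigoplus_x[A]_x\otimes\theta_aA_x$. If $a\le1$, then also $N_aA=\bigoplus_{x\ \mathrm{odd}}[A]_x\otimes N_aA_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The center of the Levi subgroup grades the fibers by degree in $v$, and the unipotent radical raises this degree. The $A_x$ have degrees $2,2,3,4,4$. So the only extensions involving $A_1$ or $A_5$ that need to be excluded are those in $\Ext^1_G(A_1,A_x)$ for $x\ge3$ and $\Ext^1_G(A_x,A_5)$ for $x\le3$. The corresponding sheaves of homomorphisms are $f'_*\cO(1,-1)$, $f'_*\cO(2,-2)$ and $\cO(-1)$. These have no cohomology, as one sees by applying $Rf_*$ to the line bundles. This proves (1).

Next, $f'_*\cO(1,t)$ has no cohomology in degrees $1,\dots,4$. This holds by Kempf vanishing for $t\ge0$, by applying $Rf_*$ for $t=-1,-2$, and by Serre duality for $t\le-3$. So $\theta_0A_3$ is a sum of line bundles and spinor bundles. It has rank $4$. If it were a sum of line bundles, then $G$ would act trivially on their multiplicity spaces, and $B_3$ could not be a factor. So it is $\Sigma$. The other $\theta_aA_x$ split, since $H^1(Y,\cO(t))=0$ and $H^1(G,H^0(Y,\cO(t)))=0$.

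Part (3) follows from (1). Indeed, $\theta_a$ and $N_a$ kill $A_2$ and $A_4$ when $a\le1$, by the table and (\ref{tri}). The functor $\theta_2$ kills $A_3$, and an extension of copies of $B_2$ by copies of $B_4$ splits uniquely.
\end{proof}

\subsection{A trace formula}

Let $\Phi$ be a linear endofunctor of a $k$-linear category. Its \emph{trace} $\Tr\Phi$ is the quotient of $\bigoplus_E\Hom(E,\Phi E)$ by the relations $h\circ e\sim\Phi(e)\circ h$, for $e:E\to E'$ and $h:E'\to\Phi E$. This is the zeroth Hochschild homology of the bimodule $\Hom(-,\Phi-)$. There is a natural isomorphism $\Tr(\Phi_1\Phi_2)\simeq\Tr(\Phi_2\Phi_1)$, which we call \emph{rotation}.

\begin{lemma}\label{HH}
For an endofunctor $\Phi$ of $\cB$ or $\cB^G$, the higher Hochschild homology vanishes. The space $\Tr\Phi$ has a natural filtration whose quotients are the multiplicity spaces of $E$ as a summand of $\Phi E$, for the five indecomposable objects $E$.
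\end{lemma}

\begin{proof}
There are no maps from a later to an earlier term of (\ref{coll}). So $\Phi$ is filtered by functors of the form $M_E(-)\otimes E$. By Yoneda's lemma, the bimodule $\Hom(-,E)\otimes M_E(-)$ has homology $M_E(E)$, in degree zero.
\end{proof}

Put $\Phi^d=\theta_*^nT^d$ and $\Phi=\theta_*^{n-2}N\theta_*$. By Lemmas~\ref{table} and~\ref{structure}, the triangles (\ref{tri}) give exact sequences of endofunctors of $\cB$,
\begin{equation}\label{Phi}
0\to\Phi^1\to\Phi\to\Phi^0\to0,\qquad0\to\theta_*^{n-2}T^0\theta_*^2\to\Phi\to\theta_*^{n-2}T^1\theta_*^2\to0 .
\end{equation}
Their traces are exact by Lemma~\ref{HH}. Rotation identifies the trace of $\theta_*^{n-2}T^d\theta_*^2$ with $\Tr\Phi^d$.

\begin{proposition}\label{trace}
The traces of the sequences (\ref{Phi}) are the sequences (\ref{two}) for $X$.
\end{proposition}

\begin{proof}
By base change, $\Hom(E,\Phi E)=\mathbb H^1(Z,\rho^*E^\vee\otimes f^*E\otimes\Omega_f^\bullet)$. On $X$ the bundles $\rho^*E$ and $f^*E$ agree, and for both connections the sections of $E$ are horizontal. So restricting to $X$ and taking the matrix trace defines a map $\Tr\Phi\to H$. In the same way we obtain maps $\Tr\Phi^d\to H^{1-d}(X,\Omega^d)$. They are $\Gamma$-equivariant and compatible with the Hodge sequences.

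Since (\ref{coll}) is full and strong, its normalized bar complex resolves the structure sheaf of the diagonal of $Y\times Y$. The terms are
\[
\Hom(E_0,E_1)\otimes\dots\otimes\Hom(E_{r-1},E_r)\otimes(E_0\boxtimes E_r^\vee),
\]
for strictly increasing chains in (\ref{coll}). Pull this back along the transverse map $(f,\rho)$, tensor with $\Omega^d_f[1-d]$, and take cohomology. The result computes $R\Gamma(X,\Omega^d)[1-d]$, and the last factor becomes $R\!\Hom(E_r,\Phi^dE_0)$.

The chains inside $\cB$ contribute $\Tr\Phi^d$, by Lemma~\ref{HH}. Objects of $\cB$ have no cohomology, so the only other chain which contributes is $\cO$ alone. It gives $R\Gamma(Z,\Omega_f^d)$, which accounts for $H^d(X,\Omega^d)=k$. Thus $\Tr\Phi^d\simeq H^{1-d}(X,\Omega^d)$, and then $\Tr\Phi\simeq H$.

It remains to compare the conjugate sequences. Put $\rho_0=\theta^{n-2}f'$. The trace of $\theta_*^{n-2}T^d\theta_*^2$ is spanned by the classes of pairs
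\[
e:\theta^{2*}E'\to E,\qquad h\in H^{1-d}(Z,\rho_0^*E^\vee\otimes f^*E'\otimes\Omega_f^d).
\]
Through (\ref{Phi}), such a pair gives the class $\tr(f^*e\circ C^{-1}h)$ in $H^{1-d}(X,\mathcal H^d(\Omega_X^\bullet))$. Through rotation, it gives $\tr(h\circ\rho_0^*e)$ in $H^{1-d}(X,\Omega^d)$. The image of the latter under $C^{-1}$ is $\tr(C^{-1}h\circ\rho^*e)$. This equals the former because $\rho=f$ on $X$.
\end{proof}

We now separate the composition factors. For $\ba\in\{0,1,2\}^n$, put $L_\ba=\bigotimes_iL_{a_i}^{\theta^i}$ and $Q_\ba=\bigotimes_iQ_{a_i}^{\theta^i}$. The $L_\ba$ are the distinct simple $k\Gamma$-modules \cite[Section 12]{St}. Let $P_\ba$ be a projective cover of $L_\ba$ over $\Gamma$, and lift $P_\ba\to L_\ba$ to a map $P_\ba\to Q_\ba$. Define endofunctors of $\cB^G$ by
\[
\Phi^d_\ba=\theta_{a_{n-1}}\cdots\theta_{a_0}T^d,\qquad\Phi_\ba=\theta_{a_{n-1}}\cdots\theta_{a_2}N_{a_1}\theta_{a_0}.
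\]
Let $\ba'=(a_2,\dots,a_{n-1},a_0,a_1)$. Taking traces over $\cB^G$ gives exact sequences
\begin{equation}\label{small}
0\to\Tr\Phi^1_\ba\to\Tr\Phi_\ba\to\Tr\Phi^0_\ba\to0,\qquad0\to\Tr\Phi^0_{\ba'}\to\Tr\Phi_\ba\to\Tr\Phi^1_{\ba'}\to0 .
\end{equation}

\begin{proposition}\label{labels}
The sequences (\ref{small}) are obtained from (\ref{two}) by applying $\Hom_\Gamma(P_\ba,-)$. Here $\Gamma$ acts on the ends of the conjugate sequence through $\theta^2$, and $P_{\ba'}\to Q_{\ba'}$ is chosen so that its twist by $\theta^2$ is $P_\ba\to Q_\ba$.
\end{proposition}

\begin{proof}
Let $K_n=\ker\theta^n$. Then $\Phi_\ba E=\Hom_{K_n}(Q_\ba,\Phi E)$, so
\[
\Hom_G(E,\Phi_\ba E)=\Hom_G(Q_\ba,\Hom(E,\Phi E)).
\]
This gives a map $\Tr\Phi_\ba\to\Hom_\Gamma(P_\ba,\Tr\Phi)$, and similar maps for the other terms of (\ref{Phi}). They commute with rotation, because the isomorphism $Q_{\ba'}^{\theta^2}\simeq Q_\ba$ of $\Gamma$-modules rotates the tensor factors in the same way.

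The map respects the filtrations of Lemma~\ref{HH}. On a quotient it is $\Hom_G(Q_\ba,U)\to\Hom_\Gamma(P_\ba,U)$, where $U$ is the multiplicity space of $E$ in $\Phi E$. For every $\bb$, the group $G$ acts trivially on $\Hom_{K_n}(Q_\bb,U)$, since $\Phi_\bb E$ lies in $\cB^G$. So all composition factors of $U$ are among the $L_\bb$. On such modules $\Hom_G(Q_\ba,-)=\Hom_{K_n}(Q_\ba,-)$ is exact, and it agrees with $\Hom_\Gamma(P_\ba,-)$ on each $L_\bb$. Hence the map is an isomorphism. The same proof applies to the other terms.
\end{proof}

\section{Action of Frobenius and Verschiebung}\label{Slocal}

\subsection{The bundle $NA_3$}

Fix isomorphisms $T^dB_x\simeq A_{x\pm1}$ for $x=2,4$. On $B_2$ and $B_4$, the maps $\eta$ and $\epsilon$ are nonzero maps between isomorphic line bundles. We use them to identify $S^dA_x$ with $B_{x\pm1}$ for odd $x$. The Hodge triangle then gives $NA_1=\theta_*B_2$, $NA_5=\theta_*B_4$, and an extension $0\to\theta_*B_4\to NA_3\to\theta_*B_2\to0$.

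\begin{lemma}\label{GM}
This extension has a splitting $NA_3=\theta_*B_2\oplus\theta_*B_4$, and there are equivariant maps $\theta_*A_1\xrightarrow{\partial}\theta_*A_3\xrightarrow{\partial}\theta_*A_5$, with the following properties.
\begin{enumerate}
\item The inclusion $NA_1\to NA_3$ and the projection $NA_3\to NA_5$ respect the conjugate sequences, and induce $T^0\partial$ and $T^1\partial$ on their ends.
\item The sequence $0\to\theta_1A_1\to\theta_1A_3\to\theta_1A_5\to0$ is exact. The maps $\theta_0A_1\to\Sigma\to\theta_0A_5$ are nonzero multiples of $i$ and $\pi$.
\end{enumerate}
Moreover $\End_G(\theta_*B_2)=\End_G(\theta_*B_4)=k$ and $\Hom_G(\theta_*B_2,\theta_*B_4)=0$.
\end{lemma}

\begin{proof}
We begin with the last sentence. For $x=2,4$, adjunction shows that an equivariant map into $\theta_*B_x$ is determined by its effect on the weight space of the weight of $B_x$. This weight occurs once in $\theta_*B_x$. For $x=4$ it belongs to the factor $L_0\otimes A_1^\theta$, which does not occur in $\theta_*B_2$. The assertions follow.

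The relative differentials of $\theta:Z\to Z$ lie in an exact sequence
\[
0\to f'^*\Omega_{Y'/Y}\to\Omega_\theta\to\Omega_{f'}\to0 .
\]
The bundle $\Omega_{Y'/Y}$ has character $v+uv$, and $A_1=\theta^*\cO(-1)$. So the de Rham complex of $A_1$ relative to $Y$ is $A_1\to A_3\to A_5$. Let $\partial$ be its differential. Generically $\theta:Y'\to Y$ adjoins two cube roots, so the cohomology of this complex has ranks $1,2,1$. In particular the cohomology does not involve $L_1$. The first cohomology sheaf, in degree zero, is $B_1$. The last is $B_5$, since $B_5$ is not a factor of $\theta_0A_3$. This proves (2).

Now filter $\Omega_\theta^\bullet\otimes f'^*A_1$ by the powers of $f'^*\Omega_{Y'/Y}$, as in the construction of the Gauss--Manin connection \cite{KO}. The connecting maps form a complex $NA_1\to NA_3\to NA_5$. If $t$ is a fiber coordinate for $f'$, the cohomology sheaves of $\Omega_{f'}^\bullet$ are generated by the closed forms $1$ and $t^2dt$, and $d(t^3)=0$. So the connecting maps induce $T^0\partial$ and $T^1\partial$.

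The composites $\theta_*B_2=NA_1\to NA_3\to\theta_*B_2$ and $\theta_*B_4\to NA_3\to NA_5=\theta_*B_4$ are scalars. By (2), the sequence $0\to N_1A_1\to N_1A_3\to N_1A_5\to0$ is exact. If either scalar vanished, then $\theta_1B_2$ would embed in or map onto $\theta_1B_4$, contrary to Lemma~\ref{table}. Rescale the two maps $\partial$ so that both scalars are $1$. The image of $NA_1$ then gives the splitting.
\end{proof}

Write $T^0\Sigma=A_1\oplus A^+$ and $T^1\Sigma=A^-\oplus A_5$, where $A^\pm$ are the middle parts. The maps $i$ and $\pi$ induce $A_3\to A^+$ and $A^-\to A_3$. Let $\theta_\flat$ and $N_\flat$ be the complements of the $L_2$-isotypic parts of $\theta_*$ and $N$. Then $N_\flat A^-=NA_3=N_\flat A^+$, and $\theta_\flat\Sigma$ is an extension of $\theta_*B_2$ by $\theta_*B_4$. Define
\[
\alpha:\theta_\flat\Sigma\xrightarrow{\eta}\theta_\flat S^1A^+\to NA_3,\qquad\beta:NA_3\to\theta_\flat S^0A^-\xrightarrow{\epsilon}\theta_\flat\Sigma .
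\]
The next lemma supplies the essential sign in the operator $M$.

\begin{lemma}\label{sign}
The maps $\alpha$ and $\beta$ are isomorphisms. After rescaling $\pi$, the map $\alpha$ identifies $\theta_\flat\Sigma$ with $\theta_*B_2\oplus\theta_*B_4$ compatibly with $i$ and $\pi$, and $\alpha\beta=\operatorname{diag}(1,-1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{mates}, the isomorphism $b^1:\Sigma=\theta_0T^1B_2\to S^1\theta_0B_2$ is adjoint to a map $A_1\oplus A^+\to\theta_0B_2$. That map kills $A_1$, by Lemma~\ref{table}. So the Hodge inclusion $\theta_\flat\Sigma\to N_\flat\theta_0B_2$ factors through $\alpha$, and $\alpha$ is injective.

Likewise $(b^0)^{-1}:S^0\theta_0B_4\to\Sigma$ factors through $\epsilon:S^0A^-\to\Sigma$, and the Hodge projection $N_\flat\theta_0B_4\to\theta_\flat\Sigma$ factors through $\beta$. So $\epsilon$ and $\beta$ are surjective. Comparing ranks, $\alpha$ and $\beta$ are isomorphisms. The weights of $A^-$ have degrees $-1,-2,-1,-2,-3$ on the fibers of $f$. Hence $S^0A^-$ is a bundle of rank $4$, and $\epsilon:S^0A^-\to\Sigma$ is also an isomorphism.

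By naturality, $\alpha$ is the identity on the subbundle $\theta_*B_4$, and $\beta$ is the identity on the quotient $\theta_*B_2$. So $\alpha$ acts on the quotient by a scalar $\delta\neq0$, and $\beta$ acts on the subbundle by a scalar $\delta'\neq0$. The eigenvalues of $J=\beta\alpha$ are $\delta$ and $\delta'$.

Relative duality makes $T^1\Sigma$ the $\omega_{Y'}$-dual of $T^0\Sigma$, so $A^-$ is dual to $A^+$. The induced form on $A_3$ is a multiple of the determinant, and so it is skew. The cup product on relative de Rham cohomology in degree one is also skew. Therefore Poincar\'e duality gives a nondegenerate \emph{symmetric} form $(\ ,\ )$ on $NA_3$.

Poincar\'e duality pairs the Hodge subobject for $A^+$ with the Hodge quotient for $A^-$ through the Serre pairing $S^1A^+\otimes S^0A^-\to\omega_Y$. By $\eta$ and $\epsilon^{-1}$ this becomes a bilinear form on $\Sigma$. It is skew, because $\Sigma$ is symplectic and $\End\Sigma=k$. Thus $(\alpha s,t)=\an{s,\beta t}$ for a skew form $\an{\ ,\ }$ on $\theta_\flat\Sigma$.

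Now $\an{s,Js'}=(\alpha s,\alpha s')$ is symmetric and nondegenerate. So the adjoint of $J$ is $-J$, and $\delta'=-\delta$. Rescale $\pi$ so that $\delta=1$. The off-diagonal entry of $\alpha\beta$ vanishes by Lemma~\ref{GM}.
\end{proof}

\subsection{A basis of walks}

By Lemma~\ref{sign}, we have naturally $\theta_aE=\bigoplus_x[E]_x\otimes\theta_aB_x$ for $E\in\cB^G$. Together with Lemma~\ref{structure}(3), this shows that every $\theta_a$ in $\Phi^d_\ba$ factors through the multiplicity spaces. By rotation, $\Tr\Phi_\ba^d$ is therefore a sum of lines indexed by closed paths. A path consists of a marked edge for $T^d$, followed by one edge of Lemma~\ref{table} for each $a_i$. Its line is the tensor product of the lines attached to its edges, and rotation permutes the tensor factors.

The table shows that $\theta_2$ is nonzero only on $B_1,B_3,B_5,A_2,A_4$. These five bundles are killed by $\theta_0$ and $\theta_1$, and they arise only from the edges $x\to x$ of $\theta_0$. The other edges of $\theta_0$ are $x\to6-x\pm1$, and those of $\theta_1$ are $x\to x\pm1$. So there are no closed paths unless $\ba$ is a pattern, and then the closed paths are the even walks.

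We choose generators for the edges as follows.
\begin{enumerate}
\item Identify $\theta_1A_1=B_2$ and $\theta_1A_5=B_4$. Use $\partial$ to identify $\theta_1A_3=B_2\oplus B_4$.
\item Identify $\theta_0A_3=\Sigma$. Identify the summands $B_4$ of $\theta_0A_1$ and $B_2$ of $\theta_0A_5$ so that the maps $\partial$ are $i$ and $\pi$.
\item For $a\le1$ and odd $z$, the spaces $[\theta_aB_2]_z=[N_aA_1]_z$ and $[\theta_aB_4]_z=[N_aA_5]_z$ have dimension at most one. Give them the generators that come from the conjugate sequence.
\end{enumerate}
The edges for pauses are normalized below. We obtain $\Tr\Phi_\ba^1\oplus\Tr\Phi_\ba^0=W_\ba$, with the rising walks spanning the first summand.

\begin{proposition}\label{local}
The space $\Tr\Phi_\ba$ has a basis indexed by the odd walks with pattern $(a_1,\dots,a_{n-1},a_0)$, such that $M:W_\ba\to\Tr\Phi_\ba$ splits the first sequence in (\ref{small}) and $M:\Tr\Phi_\ba\to W_{\ba'}$ splits the second.
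\end{proposition}

\begin{proof}
If $a_1\ne2$, the basis comes from Lemma~\ref{structure}(3) and the decomposition $N_aA_x=\theta_aB_{x-1}\oplus\theta_aB_{x+1}$ for odd $x$. The maps in (\ref{small}) come from natural transformations, so they change a walk only next to its marked edge. Write $\an{x,y,z}$ for a marked edge $x\to y$ followed by an edge $y\to z$ of $\theta_a$. Write $[x,y,z]$ for an edge $x\to y$ of $\theta_a$ followed by a marked edge $y\to z$.

\medskip\noindent\emph{The conjugate sequence at a step or a twist.}
We must split $T^0\theta_aA_x\to N_aA_x\to T^1\theta_aA_x$ on the spaces $[\,-\,]_z$, with $x$ and $z$ odd. For $x=1,5$, choice (3) says that
\[
\an{x,y,z}\mapsto[x,y,z]\ \text{ at a step},\qquad\an{x,y,z}\mapsto[x,6-y,z]\ \text{ at a twist}.
\]
The maps of Lemma~\ref{GM} send $\an{1,2,z}$ to $\an{3,2,z}$ and $\an{3,4,z}$ to $\an{5,4,z}$. By choices (1) and (2), the same formulas therefore hold for $x=3$ when $z\ne3$.

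For $x=z=3$ the space has dimension two, and the conjugate subspace is generated by $[3,4,3]$. At a twist, Lemma~\ref{GM} shows that this generator is $\an{3,2,3}$, and that $\an{3,4,3}$ projects to $[3,2,3]$. So the formula holds again. At a step, it shows that $\an{3,2,3}$ projects to $[3,2,3]$, and that the generator is
\[
[3,4,3]=\an{3,4,3}+s\an{3,2,3}
\]
for some scalar $s$. If $s=1$, this is the odd column of the table defining $M$.

\medskip\noindent\emph{The Hodge sequence at a step or a twist.}
Put $a=a_0$ and $c=a_1$. Cut the trace just before $\theta_{a_{n-1}}$. We must then evaluate $\theta_c\theta_aT^1\to N_c\theta_a\to\theta_c\theta_aT^0$ on the summands $E\in\{B_2,B_4,\Sigma\}$ of the bundles $\theta_{a_{n-1}}A_{y_{n-1}}$. The case $E=\Sigma$ occurs exactly when position $n-1$ is a twist and $y_{n-1}=3$. Lemma~\ref{mates} gives the following description.

On a summand $B$ of $\theta_aA_{x+1}\subset\theta_aT^1E$, the inclusion is $\theta_cB\xrightarrow{\eta}N_cT^0B\to N_c\theta_aE$. The second arrow is induced by
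\[
T^0B\subset T^0\theta_aA_{x+1}\to N_aA_{x+1}\to\theta_aE .
\]
The last map here is the projection to $\theta_aB_x$, except that it is $\beta=\operatorname{diag}(1,-1)$ when $(E,x)=(\Sigma,2)$. The arrow $\eta$ is the inclusion of a summand when $B=B_2$ or $B_4$, and it is $(\pi,\alpha)$ when $B=\Sigma$.

Dually, for a summand $B$ of $\theta_aA_{x-1}\subset\theta_aT^0E$, the projection is $N_c\theta_aE\to N_cT^1B\xrightarrow{\epsilon}\theta_cB$. The first arrow is induced by
\[
\theta_aE\to N_aA_{x-1}\to T^1\theta_aA_{x-1}\to T^1B .
\]
The first map here is the projection to $\theta_aB_x$, except that it is $\alpha=\mathrm{id}$ when $(E,x)=(\Sigma,4)$. The arrow $\epsilon$ is the projection to a summand when $B=B_2$ or $B_4$, and it is $(\beta,i)$ when $B=\Sigma$.

Substituting the conjugate sequence found above gives the following table. Terms in braces are present only when $E=\Sigma$.
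\[
\begin{array}{|l|l|l|}
\hline
&\text{inclusion}&\text{projection}\\
\hline\hline
\text{step}&\an{2,3,2}\mapsto[2,1,2]&[4,5,4]\mapsto\an{4,3,4}\\
&\an{4,5,4}\mapsto[4,3,4]&[4,3,2]\mapsto-s\an{4,3,2}\\
&\an{2,3,4}\mapsto s[2,3,4]\ \{-[4,3,4]\}&[2,3,2]\mapsto\an{2,1,2}\ \{+\an{4,3,2}\}\\
\hline
\text{twist}&\an{4,5,2}\mapsto[4,1,2]&[4,3,2]\mapsto\an{4,3,2}\\
&\an{2,3,4}\mapsto[2,3,4]&[4,3,4]\mapsto-\an{4,3,4}\\
&\an{2,3,2}\mapsto[2,3,2]\ \{-[4,1,2]\}&[2,5,4]\mapsto\an{2,1,4}\ \{+\an{4,3,4}\}\\
\hline
\end{array}
\]
Here is the origin of each coefficient other than a leading $1$.
\begin{itemize}
\item Step, inclusion: $\beta$ sends $[3,4,3]=\an{3,4,3}+s\an{3,2,3}$ to $s(2\to3)-(4\to3)$.
\item Step, projection: $\alpha$ sends the edges $2\to3$ and $4\to3$ to $\an{3,2,3}$ and $\an{3,4,3}$. These project to $[3,2,3]$ and $-s[3,2,3]$.
\item Twist, inclusion: the summand $A_1$ of $T^0\Sigma$ is generated by $[3,2,1]=\an{3,4,1}$, which $\beta$ sends to $-(4\to1)$.
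\item Twist, projection: the minus sign comes from $\beta$ in the arrow $\epsilon$. Also $\alpha$ sends the edge $2\to5$ to $\an{3,2,5}$, which projects to the generator $[3,4,5]$ of $A_5\subset T^1\Sigma$.
\end{itemize}
The inclusion is injective for $E=B_2$, so $s\ne0$. Rescaling the identification $\theta_1A_5=B_4$ rescales $s$ by the same factor, so we may take $s=1$. Then $M$ agrees with the inclusion on rising walks, and $M$ followed by the projection is the identity on falling walks. The terms in braces correspond to the correction $-M_0\gamma^+$.

\medskip\noindent\emph{Pauses.}
Put $\Delta=\theta_2\theta_0$. It preserves $B_2,B_4,A_1,A_3,A_5$ and kills the other five bundles. For $x=2,4$, the bundle $N_2\theta_0B_x$ has Hodge subbundle $A_{x+1}$ and conjugate subbundle $A_{x-1}$. These are complementary, and we obtain isomorphisms
\[
\phi^0:T^0\Delta\to\Delta T^0,\qquad\phi^1:\Delta T^1\to T^1\Delta .
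\]
They are given by four scalars, one for each edge of the path with vertices $1,\dots,5$. By naturality the same scalars apply on $\Sigma$. The path is a tree, so we can make all four equal to $1$ by rescaling the five edges of $\theta_2$. When $(a_0,a_1)=(0,2)$, we use these complementary subbundles to transport the basis of $W_\ba$ to $\Tr\Phi_\ba$. The proposition then holds in this case.

The remaining cases are the conjugate sequence when $(a_1,a_2)=(0,2)$ and the Hodge sequence when $a_0=2$. The multiplicity spaces involved are lines, so each sends $\an{x,y,y}$ to a multiple of $[x,x,y]$, with $x$ odd. Choose the isomorphisms $T^dB_x\simeq A_y$ for odd $x$ so that the first multiple is $1$. The product of the two multiples is the scalar of
\[
\psi^1=b^1\circ\ca:\Delta S^1\to S^1\Delta,\qquad\text{or of the inverse of}\qquad\psi^0=\fr\circ(b^0)^{-1}:S^0\Delta\to\Delta S^0 .
\]
By Lemma~\ref{mates}, $\psi^{1-d}$ is the mate of $\phi^d$. As $\eta$ and $\epsilon$ are the identity on $B_2$ and $B_4$, this scalar is $1$. So the second multiple is also $1$.
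\end{proof}

\section{The Dieudonn\'e module for Ree curves}\label{Smain}

\subsection{An explicit formula for the Dieudonn\'e module}

\begin{theorem}\label{main}
For every $m\geq1$, the Dieudonn\'e module of $\Jac(R_m)[3]$ over $\overline{\F}_3$ is isomorphic to
\[
\bigoplus_\ba W_\ba\otimes k^{d(\ba)},
\]
where $\ba$ runs over the patterns of length $2m+1$, and $F=M^{-2}\circ\pr_-$ and $V=\pr_+\circ M^2$ on the basis of walks.
\end{theorem}

\begin{proof}
By Propositions~\ref{labels} and~\ref{local}, the map $M$ identifies $W_\ba$ with $\Hom_\Gamma(P_\ba,H)$. Under these identifications, the linear maps induced by $F$ and $V$ between $W_{\ba'}$ and $W_\ba$ are those of (\ref{FV}).

Let $w$ be a composite of $F$ and $V^{-1}$, and put $W=\bigoplus W_\ba$. The subspace $w(H)$ is stable under $\Gamma$, and $\Hom_\Gamma(P_\ba,-)$ commutes with images and preimages. By induction on the length of $w$, the multiplicity of $L_\ba$ in $w(H)$ is $\dim(w(W)\cap W_\ba)$. Since $\dim L_\ba=d(\ba)$,
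\[
\dim w(H)=\sum_\ba d(\ba)\dim\big(w(W)\cap W_\ba\big).
\]
The right side is the corresponding number for the module in the statement. These numbers determine the isomorphism class.
\end{proof}

\begin{corollary}
The simple module $L_\ba$ occurs in $\dR(R_m)$ if and only if $\ba$ is a pattern. If $\ba$ has $t$ twists and $2j-1-t$ steps, its multiplicity is $3^j+(-1)^t$.
\end{corollary}

\begin{proof}
The multiplicity is $\dim W_\ba$. It is unchanged by rotating $\ba$, so assume $a_0\ne2$. The adjacency matrix $A$ of the path commutes with the reflection $R:x\mapsto6-x$. Thus $\dim W_\ba$ is the trace of $R^tA^{2j}$ on the vertices $2$ and $4$. There $(A^2,R)$ has the joint eigenvalues $(3,1)$ and $(1,-1)$.
\end{proof}

In the next statement, a rising walk contributes the letter $\mathsf v$ and a falling walk the letter $\mathsf f$.

\begin{corollary}\label{words}
\begin{enumerate}
\item Suppose $\ba$ has no twists. Let $\mu$ be the permutation of walks given by $\gamma[x]$ at a pause and $\gamma[x+z-y]$ at a step, except that it is $\gamma[y]$ when $(x,y,z)$ is $(1,2,1)$ or $(5,4,5)$. The block of $\ba$ is the sum of the modules $D(c)$, where $c$ runs over the words of the orbits of $\mu^2$ on even walks.
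\item The module $\dR(R_m)$ has $D(\mathsf f^{2n}\mathsf v^{2n})^{7\cdot27^m}\oplus D(\mathsf f^n\mathsf v^n)^{27^m}$ as a direct summand.
\item The Cartier operator on $H^0(R_m,\Omega^1)$ is nilpotent of order exactly $4m+2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Without twists, $M$ maps even walks to odd walks by a signed permutation that preserves rising and falling. Use it to transport the module to the span of the odd walks. At a step, replace each basis vector with $(x,y,z)=(3,2,3)$ by its sum with the corresponding one for $(3,4,3)$. In the new basis $F$ and $V$ are monomial and follow the orbits of $\mu^2$.

(2) Take $\ba=(1,0,2,\dots,0,2)$. Under $\mu$, the marked edge $(x,y)$ runs through
\[
(4,5),\ (3,4),\ (2,3),\ (1,2),\ (2,1),\ (3,2),\ (4,3),\ (5,4),
\]
keeping each value for $n$ moves. So this block is $D(\mathsf f^{2n}\mathsf v^{2n})$. For $\ba=(0,0,2,\dots,0,2)$, the operator $M$ is a signed permutation. The marked edge runs through $(3,4),(2,3),(3,2),(4,3)$, and the block is $D(\mathsf f^n\mathsf v^n)$.

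(3) By the $L$-polynomial, $(F^n+V^n)(F^n+V^n+3q_0)=0$ on the Jacobian. So $F^{2n}+V^{2n}=0$ on the de Rham cohomology over $\F_3$, and $V^{2n}$ kills $\ker F=H^0(\Omega^1)$. The first summand in (2) shows that $V^{2n-1}$ does not.
\end{proof}

\subsection{Open questions}

Theorem~\ref{main} leads to two further problems.

\begin{question}
Is there a closed formula for the words of every block?
\end{question}

Each $W_\ba$ has dimension at most $3q_0+1$, while $2g$ is about $27q_0^5$, so the words can be found by linear algebra in small spaces. The difficulty in finding a formula lies in long runs of twists, where the correction $\gamma^+$ is applied repeatedly.

\begin{question}
Does the operator $M$ lift to a description of the $3$-divisible group of $\Jac(R_m)$?
\end{question}

We close by working out the smallest case. The computation was done by hand from (\ref{FV}); we have not compared it with the data in \cite{Ska}.

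\begin{example}
If $m=1$, then $q=27$ and $g=3627$. There are six blocks.
\[
\begin{array}{|c|c|c|l|}
\hline
\ba&d(\ba)&\text{dimension}&\text{words}\\
\hline\hline
000&1&8&\mathsf f^2\mathsf v^2\ \text{(twice)}\\
\hline
001&7&30&\mathsf f^3\mathsf v^3\ \text{(twice)},\quad\mathsf f^2\mathsf v\mathsf f^2\mathsf v^2\mathsf f^2\mathsf v^2\mathsf f\mathsf v^2\mathsf f^2\mathsf v^2\\
\hline
011&49&24&\mathsf f^4\mathsf v^3\mathsf f^2\mathsf v^3,\quad\mathsf f^3\mathsf v^4\mathsf f^3\mathsf v^2\\
\hline
111&343&10&\mathsf f^5\mathsf v^5\\
\hline
002&27&6&\mathsf f^3\mathsf v^3\\
\hline
102&189&12&\mathsf f^6\mathsf v^6\\
\hline
\end{array}
\]
The dimensions, weighted by $d(\ba)$, add up to $7254=2g$. Each run of the letter $\mathsf f$ contributes one to the $a$-number, which is therefore $806$.
\end{example}

\end{document}
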